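\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp exponents on the Heisenberg groups]{Sharp error exponents for lattice points\\ in Heisenberg norm balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(R)$ be the error made in counting the integer points of the Heisenberg group ${\sf H}_d$ in the ball $|z|^\alpha+A|t|^{\alpha/2}\le R^\alpha$. We find its exact order in three ranges. It is $R^{5/2-2/\alpha}$ for $d=1$ and $28/11<\alpha<4$; it is $R^{2d-4/\alpha}$ for $d\ge3$ and $\alpha>416/77$; and it is $R^{2d-\alpha}$ for $d\ge2$ and $\alpha<77/104$. The theorem of Garg, Nevo and Taylor is improved in all of its cases with $\alpha\ne2$. For the Cygan--Kor\'anyi norm we obtain $E(R)=O(R^{2d-77/104+\epsilon})$ for every $d\ge2$.
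\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction, notation and statement of results}

\subsection{Euclidean and Heisenberg lattice point counting problems}
Let $\vartheta$ be the least number such that the disc of radius $T$ about the origin contains $\pi T^2+O(T^{\vartheta+\epsilon})$ integer points, for every $\epsilon>0$. It is classical that $\vartheta\ge1/2$, and Hardy's conjecture asserts equality. Huxley \cite{Hu} proved $\vartheta\le131/208$, and the preprints \cite{LY}, \cite{CGZZ} lower this to $0.6289\ldots$ and $209/335$. For some domains with very flat boundary points the exact order of the error is known, because those points contribute more than the rest of the boundary \cite{Ra}, \cite{Kr}. See \cite{KN} for bodies of revolution.

The Heisenberg group ${\sf H}_d=\C^d\times\R$ carries the dilations $(z,t)\mapsto(Rz,R^2t)$ and, for $\alpha,A>0$, the homogeneous norms $(|z|^\alpha+A|t|^{\alpha/2})^{1/\alpha}$. The Cygan--Kor\'anyi norm is the case $\alpha=4$. Let $B_R^{\alpha,A}$ be the closed ball of radius $R$ and $|B_R^{\alpha,A}|$ its volume. We study
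$$E(R)=\#\big(\Z^{2d+1}\cap B_R^{\alpha,A}\big)-|B_R^{\alpha,A}|.$$

\subsection{Earlier results}
The problem was introduced by Garg, Nevo and Taylor \cite{GNT}. For $\alpha=2$ they proved $E(R)=O(R^{2d})$, which is optimal when $A$ is rational. We assume from now on that $\alpha\neq2$. The following is known.
\begin{enumerate}
\item For $d=1$, \cite[Theorem 1.1]{GNT} gives the bound $R^2\log R$ if $2<\alpha\le4$, and $R^{2+\frac{2\alpha-8}{3\alpha-4}}\log R$ if $\alpha>4$. For every $\alpha>0$ it gives $R^4(\log R)^{2/3}$ if $d=2$, and $R^{2d}$ if $d\ge3$. Mao \cite{Ma} reduced or removed several of the logarithms.
\item For $\alpha=4$ and $A=1$, Gath \cite{Ga1} showed that the exponent $2$ is optimal when $d=1$. When $d\ge3$ he proved the bound $R^{2d-2/3}$, showed that the exponent cannot be less than $2d-1$, and conjectured that $2d-1$ is correct \cite{Ga2}.
\item For the same norm and $d\ge4$, Mao and Yang \cite{MY} obtained the exponent $2d-1+241/753$.
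\end{enumerate}
As far as we know, a power saving over $R^{2d}$ was available only for $\alpha=4$, $d\ge3$, and the correct exponent only for $\alpha=4$, $d=1$.

\subsection{Statement of the main result}
\noindent{\bf Notation}: Both $F\lesssim G$ and $F=O(G)$ mean $|F|\le CG$. We write $F\sim G$ if $F\lesssim G\lesssim F$, and $F=\Omega(G)$ if $F\ne o(G)$. Constants may depend on $d,\alpha,A$, on the order of a derivative, and on an arbitrarily small $\epsilon>0$, which may change from line to line. The radius $R$ is large. We put $e(x)=e^{2\pi ix}$ and $\psi(x)=x-\lfloor x\rfloor-\frac12$, and $r_{2d}(n)$ is the number of $z\in\Z^{2d}$ with $|z|^2=n$.

\begin{thm}\label{main}
Let $A>0$.
\begin{enumerate}
\item For $d=1$,
$$E(R)\lesssim\begin{cases}
R^{12/7+\epsilon}&\text{for }2<\alpha\le28/11,\\
R^{5/2-2/\alpha}&\text{for }28/11<\alpha<4,\\
R^2(\log R)^{2/3+\epsilon}&\text{for }\alpha=4,\\
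R^{2+\vartheta(1-4/\alpha)+\epsilon}&\text{for }\alpha>4.
\end{cases}$$
Moreover $E(R)=\Omega(R^{5/2-2/\alpha})$ for all $\alpha>2$, so the second bound is the best possible.
\item For $d\ge2$ and $\alpha>2$,
$$E(R)\lesssim R^{2d-77/104+\epsilon}+\begin{cases}
R^{4-3/\alpha+\epsilon}&\text{for }d=2,\\
R^{2d-4/\alpha}&\text{for }d\ge3.
\end{cases}$$
This is the best possible when $d\ge3$ and $\alpha>416/77$.
\item For $d\ge2$ and $0<\alpha<2$,
$$E(R)\lesssim R^{2d-77/104+\epsilon}+R^{2d-\alpha}.$$
This is the best possible when $\alpha<77/104$.
\end{enumerate}
\end{thm}

The gain over the results listed above is a power of $R$, except for $d=1$, $\alpha=4$, where no such gain is possible. For $\alpha=4$ and every $d\ge2$ our exponent is $2d-1+0.2596\ldots$. The previous exponents were $2d-1+0.3200\ldots$ for $d\ge4$, $2d-1+\frac13$ for $d=3$, and $2d$ for $d=2$.

The optimal bounds come from asymptotic formulas.

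\begin{thm}\label{asymp}
\begin{enumerate}
\item For $d=1$ and $2<\alpha<4$,
$$E(R)=C\,R^{\frac52-\frac2\alpha}\sum_{k\ge1}\frac{r_2(k)}{k^{\frac34+\frac1\alpha}}\cos\Big(2\pi R\sqrt k-\frac\pi\alpha-\frac{3\pi}4\Big)+O(R^{\frac{12}7+\epsilon}),$$
where $C=\frac2\pi\big(\frac{\alpha}{2\pi A}\big)^{2/\alpha}\Gamma(1+\frac2\alpha)$.
\item For $d\ge3$ and $\alpha>2$,
$$E(R)=\big(2\Theta(R^2)+o(1)\big)R^{2d-4/\alpha}+O(R^{2d-77/104+\epsilon}),$$
where $\Theta$, defined in \eqref{Theta}, is bounded and does not tend to $0$.
\item For $d\ge2$ and $0<\alpha<2$,
$$E(R)=\Big(\frac{4A\pi^d}{\alpha\Gamma(d)}|\zeta(-\alpha/2)|+o(1)\Big)R^{2d-\alpha}+O(R^{2d-77/104+\epsilon}).$$
\end{enumerate}
\end{thm}

We expect the correct exponent to be $\frac52-\frac2\alpha$ for $d=1$ and all $\alpha>2$, and $2d-\min\{\alpha,4/\alpha,1\}$ for $d\ge2$. We do not prove this in full, and in particular Gath's conjecture remains open. In \S\ref{compare} we show that the expected bound for $d=1$ and all $\alpha>4$ is equivalent to Hardy's conjecture.

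\subsubsection{On the method of proof}
In \S\ref{slice} we slice the ball by lines parallel to the center. As in \cite{Ga1}, this gives a planar counting problem with weights $r_{2d}(n)$. The error splits into a smooth term, treated in \S\ref{smooth}, and a sum of values of $\psi$.

The main new estimate is the bound for that sum on ${\sf H}_1$, in \S\ref{first}. It follows Jutila's method \cite{Ju} of Farey dissection and Voronoi summation. We treat all Fourier modes of $\psi$ of a given size together, in the spirit of the moment estimates in \cite{HB} and \cite{Ju}.

For $d\ge2$, in \S\ref{higher}, we expand the weights over arithmetic progressions and apply Huxley's estimate on each of them. Mao and Yang \cite{MY} reduced the case $\alpha=4$ to sums of a similar type by a different slicing, and suggested that the methods of the circle problem should improve their exponent.

\section{Slicing Heisenberg norm balls}\label{slice}

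\subsection{The basic identity}
Put
$$X=R^2,\quad\beta=\alpha/2,\quad\rho=2/\alpha,\quad c=A^{-\rho},\quad f(u)=c\,(X^\beta-u^\beta)_+^\rho .$$
The ball is given by $|z|^2\le X$, $|t|\le f(|z|^2)$. With $\gamma_d=\pi^d/\Gamma(d)$, define
$$\D(F)=\sum_{n\ge0}r_{2d}(n)F(n)-\gamma_d\int_0^\infty u^{d-1}F(u)\,du .$$
This is the sum of $F(|z|^2)$ over $\Z^{2d}$ minus its integral over $\R^{2d}$. The interval $[-y,y]$ contains $2y-2\psi(y)$ integers, so
\begin{equation}\label{basic}
E(R)=2\D(f)-2S,\qquad S=\sum_{0\le n\le X}r_{2d}(n)\psi(f(n)).
\end{equation}
We also put $\Delta_0(x)=\D(1_{[0,x]})$, and $\Delta_\lambda(x)=\D\big((x-\cdot)_+^\lambda\big)$ for $\lambda>0$. Then $\Delta_1$ is a primitive of $\Delta_0$, and $\D(F)=-\int_0^\infty\Delta_0F'$ for absolutely continuous $F$ of compact support.

\subsection{Properties of the profile $f$}
On $(0,X)$ we have
\begin{gather*}
f'(u)=-c\,u^{\beta-1}(X^\beta-u^\beta)^{\rho-1},\\
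f''(u)=-c(\beta-1)X^\beta u^{\beta-2}(X^\beta-u^\beta)^{\rho-2}.
\end{gather*}
We partition $(0,X)$ into \emph{blocks}, two for each $U=X/4,X/8,\ldots$, and attach parameters $N,V$ to them:
\begin{itemize}
\item the \emph{polar} block $(U,2U]$ has $N=U$ and $V=X(U/X)^\beta$;
\item the \emph{equatorial} block $(X-2U,X-U]$ has $N=X$ and $V=X(U/X)^\rho$.
\end{itemize}
Since $\beta\ne1$, within distance $U/2$ of a block we have
\begin{equation}\label{der}
u\sim N,\quad|f'|\sim V/U,\quad|f''|\sim V/U^2,\quad f^{(i)}\lesssim V/U^i\quad(i\ge1).
\end{equation}
For an equatorial block we also have $f\sim V$ there.

Near $s=1$, the function $s^{d-1}(1-s^\beta)^\rho$ is $(1-s)^\rho$ times an analytic function whose value at $1$ is $\beta^\rho$. Near $s=0$ it is $s^{d-1}$ times an analytic function of $s^\beta$. Hence, if $d\ge2$ or $\beta>1$,
\begin{equation}\label{sing}
\big(u^{d-1}f(u)\big)'=-c\beta^{\rho-1}X^{d-\rho}(X-u)^{\rho-1}+X^{d-1}g_0(u/X),
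\end{equation}
where $g_0$ is absolutely continuous on $[0,1]$ and independent of $X$.

\subsection{Sums of squares}
The classical formulas for sums of an even number of squares (see \cite[Chapter 11]{Iw}) have the form
\begin{equation}\label{squares}
r_{2d}(n)=\sum_{qb=n}\omega(q,b)\,b^{d-1}+\tau(n)\qquad(n\ge1).
\end{equation}
Here $\omega(q,b)$ depends only on $d$ and on the residues of $q,b$ modulo $4$. The cusp form coefficient $\tau(n)$ vanishes for $d\le4$ and is $O(n^{d/2})$ in general.

Let $d\ge2$. Summing \eqref{squares} over $n\le x$, dividing by $x^d$ and letting $x\to\infty$ gives
\begin{equation}\label{const}
\sum_{q\ge1}\sum_{l=1}^4\frac{\omega(q,l)}{4q^d}=\gamma_d .
\end{equation}
Put $\D_{q,l}(G)=\sum_{n\equiv ql\ (4q)}G(n)-\frac1{4q}\int G$. For bounded $F$ supported in $[0,X]$, it follows that
\begin{equation}\label{AP}
\D(F)=\sum_{q\le X}\sum_{l=1}^4\frac{\omega(q,l)}{q^{d-1}}\D_{q,l}(u^{d-1}F)+O\big((X+X^{d-3/2})\|F\|_\infty\big).
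\end{equation}
The error accounts for $n=0$, for $q>X$, and for $\tau$, since $d/2+1\le d-3/2$ when $d\ge5$.

\section{Harmonic analysis of the smooth term}\label{smooth}

We use throughout the asymptotic formula
\begin{equation}\label{Bessel}
J_\nu(2\pi s)=\frac1{\pi\sqrt s}\cos\Big(2\pi s-\frac{\nu\pi}2-\frac\pi4\Big)+O(s^{-3/2}).
\end{equation}

\subsection{Riesz means of the circle problem}
Let $d=1$. For $\lambda>1/2$, Poisson summation gives the classical, absolutely convergent expansion
\begin{equation}\label{Hardy}
\Delta_\lambda(X)=\frac{\Gamma(1+\lambda)}{\pi^\lambda}\sum_{k\ge1}r_2(k)\Big(\frac Xk\Big)^{\frac{1+\lambda}2}J_{1+\lambda}(2\pi\sqrt{kX}).
\end{equation}
In particular $\Delta_1(u)\lesssim X^{3/4}$ for $0\le u\le X$. Insert \eqref{sing} in $\D(f)=-\int\Delta_0f'$ and integrate the term containing $g_0$ by parts. For every $\alpha>2$ this yields
\begin{equation}\label{Riesz}
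\D(f)=c\beta^\rho X^{1-\rho}\Delta_\rho(X)+O(X^{3/4}).
\end{equation}

\subsection{Upper bounds for $d=1$ and $d=2$}
\begin{lem}\label{low}
We have
$$\D(f)\lesssim\begin{cases}
X^{1+\vartheta(1/2-\rho)+\epsilon}&\text{for }d=1,\ \alpha>4,\\
X(\log X)^{2/3+\epsilon}&\text{for }d=1,\ \alpha=4,\\
X^{2-3\rho/4+\epsilon}+X^{3/2+\epsilon}&\text{for }d=2.
\end{cases}$$
\end{lem}

\begin{proof}
Take a smooth partition of unity on $(0,X)$ with one function $\chi$ for each block, supported within $U/2$ of the block and satisfying $\chi^{(i)}\lesssim U^{-i}$. Put $F=f\chi$.

For a polar block with $U\ge1$, the function $F(|z|^2)$ is supported in $|z|\lesssim U^{1/2}$, and its derivatives of order $i$ are $O(XU^{-i/2})$. Poisson summation gives $\D(F)\lesssim X/U$. The other polar blocks and the point $0$ together contribute $O(X)$ trivially. So the whole polar contribution is $O(X)$.

For an equatorial block we have, first,
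\begin{equation}\label{triv}
\D(F)\lesssim V\sup_{u\le X}|\Delta_0(u)|.
\end{equation}
Next, the derivative of $(u/k)^{\nu/2}J_\nu(2\pi\sqrt{ku})$ in $u$ is $\pi(u/k)^{(\nu-1)/2}J_{\nu-1}(2\pi\sqrt{ku})$. So Poisson summation and $i$ integrations by parts give
$$\D(F)=(-1)^i\pi^{1-i}\sum_{k\ge1}r_{2d}(k)\int F^{(i)}(u)\Big(\frac uk\Big)^{\frac{d-1+i}2}J_{d-1+i}(2\pi\sqrt{ku})\,du,$$
where $i$ may be chosen separately for each $k$. For $M=1,2,4,\ldots$ put
$$\eta(M)=(MX)^{-1/2}+M^{-d}\sup\Big|\sum_{M\le k<M'}r_{2d}(k)e(\sqrt{ku})\Big|\lesssim1,$$
the supremum being over $M'\le2M$ and $X/4\le u\le X$. Apply \eqref{Bessel} and partial summation on each range $M\le k<2M$, with $i=1$ or $i=m+1$. For any fixed integer $m\ge1$ we obtain
\begin{equation}\label{dyadic}
\D(F)\lesssim V\sum_M\big(1+U\sqrt{M/X}\big)^{-m}(XM)^{d/2-1/4}\eta(M).
\end{equation}

\underline{Case I:} $d=1$, $\alpha>4$. By \eqref{triv} and \eqref{dyadic},
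$$\D(F)\lesssim X(U/X)^\rho\min\{X^{\vartheta/2+\epsilon},(X/U)^{1/2}\}.$$
Since $\rho<1/2$, the sum over $U$ is governed by $U\sim X^{1-\vartheta}$, and the claim follows.

\underline{Case II:} $d=1$, $\alpha=4$. Here $V=(XU)^{1/2}$. The blocks with $U\le X^{1/3}$ contribute $O(X)$, by \eqref{triv} and $\vartheta<2/3$. Summing \eqref{dyadic} over the others gives
\begin{equation}\label{four}
\D(f)\lesssim X+X\sum_M\eta(M)\min\{1,(X^{1/3}/M)^{1/4}\}.
\end{equation}
We use a special case of Vinogradov's estimate \cite[Theorem 8.25]{IK}. If $Y\ge B\ge2$, $0\le\lambda\le1$ and $I\subset[B,2B]$ is an interval, then
$$\sum_{n\in I}e\big(Y\sqrt{(n+\lambda)/B}\big)\lesssim B\exp\big(-c_0(\log B)^3(\log Y)^{-2}\big)$$
with an absolute $c_0>0$. Insert \eqref{squares} in the definition of $\eta(M)$. Fix the smaller of $q,b$, and the residue modulo $4$ of the larger. The larger variable is at least $\sqrt M$, and we apply the estimate to it with $Y\sim\sqrt{XM}$. For $M\le X^{1/3}$ this gives
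$$\eta(M)\lesssim\log(2M)\exp\big(-c_1(\log M)^3(\log X)^{-2}\big),\qquad c_1>0.$$
In \eqref{four}, the terms with $\log M>(\log X)^{2/3+\epsilon}$ therefore have a bounded sum. For the other terms we use $\eta\lesssim1$.

\underline{Case III:} $d=2$. It is classical that $\Delta_0(x)\lesssim x^{1+\epsilon}$ \cite{Kr}, so \eqref{triv} gives $\D(F)\lesssim VX^{1+\epsilon}$. Let $M\le X$. The exponent pair $(\frac16,\frac23)$ \cite[Chapter 3]{GK} bounds a sum of $e(\sqrt{uqb})$ over $b\sim M/q$ in a residue class modulo $4$ by $O((XM)^{1/12}(M/q)^{1/2})$. By \eqref{squares} and partial summation,
$$\eta(M)\lesssim M^{-2}\sum_q(XM)^{1/12}(M/q)^{3/2}\lesssim X^{1/12}M^{-5/12}.$$
If $U\ge X^{1/4}$, the terms $M>X$ of \eqref{dyadic} are negligible for large $m$, and the others give $\D(F)\lesssim VX^{7/6}U^{-2/3}$. Thus for all $U$,
$$\D(F)\lesssim X^{2+\epsilon}(U/X)^\rho\min\{1,(X^{1/4}/U)^{2/3}\}.$$
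This is largest at $U\sim X^{1/4}$ if $\rho\le2/3$, and at $U\sim X$ otherwise. Summing over $U$ completes the proof.
\end{proof}

\subsection{An asymptotic formula for $d\ge3$}
For $\alpha>2$ define
\begin{equation}\label{Theta}
\Theta(X)=-c\beta^{\rho-1}\sum_{q\ge1}\sum_{l=1}^4\frac{\omega(q,l)}{q^{d-1}}\int_0^\infty\psi\Big(\frac{X-v-ql}{4q}\Big)v^{\rho-1}\,dv .
\end{equation}

\begin{lem}\label{high}
Let $d\ge3$. If $\alpha<2$, then $\D(f)\lesssim X^{d-1/2}$. If $\alpha>2$, then
$$\D(f)=X^{d-\rho}\Theta(X)+O(X^{d-1/2}),$$
and $\Theta$ is bounded and does not tend to $0$.
\end{lem}

\begin{proof}
Use \eqref{AP}. By the Euler--Maclaurin formula,
$$\D_{q,l}(u^{d-1}f)=\int_0^X\psi\Big(\frac{u-ql}{4q}\Big)\big(u^{d-1}f(u)\big)'\,du .$$
The first factor has a primitive which is $O(q)$. So the last term of \eqref{sing} contributes $O(qX^{d-1})$ to this integral, and $O(X^{d-1}\log X)$ to $\D(f)$. When $\rho>1$ the same holds for the first term of \eqref{sing}, which proves the first claim.

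Let $\rho<1$. Each integral in \eqref{Theta} converges uniformly in $X$ and is $O(q^\rho)$, and its part with $v>X$ is $O(qX^{\rho-1})$. Since $d-1-\rho>1$, the series converges uniformly, and its terms with $q>X$ sum to $O(X^{2+\rho-d})$. This proves the formula and the boundedness of $\Theta$.

Finally, the mean value in $X$ of $\psi(\frac{X-v-ql}{4q})e(-X)$ is $-e(-v)/(8\pi iq)$. By \eqref{const}, the mean value of $\Theta(X)e(-X)$ is therefore $c\beta^{\rho-1}\gamma_d\Gamma(\rho)(2\pi i)^{-1-\rho}\ne0$.
\end{proof}

\section{The sawtooth sum on the first Heisenberg group}\label{first}

In this section we prove the following estimate.

\begin{prop}\label{sixseven}
For $d=1$ and $2<\alpha<4$ we have $S\lesssim X^{6/7+\epsilon}$.
\end{prop}

\subsection{Farey dissection}
Write $r=r_2$, so that $r(n)\lesssim n^\epsilon$. The blocks with $U\le X^{6/7}$ and the endpoints of $[0,X]$ contribute $O(X^{6/7+\epsilon})$ to $S$. Fix a block with $U>X^{6/7}$ and put $H_0=UX^{-6/7}$.

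The function $\psi$ lies between two trigonometric polynomials of degree at most $H_0$, whose constant terms are $O(1/H_0)$ and whose $h$-th coefficients are $O(1/|h|)$ \cite[Theorem A.6]{GK}. By this and partial summation, it suffices to show that
\begin{equation}\label{goal}
\sum_{H\le h<2H}\Big|\sum_{n\in I}r(n)(n/N)^{1/4}e(hf(n))\Big|\lesssim HX^{6/7+\epsilon}
\end{equation}
for $1\le H\le H_0$ and every subinterval $I$ of the block. Put
$$Q=X^{1/7}H^{-1/2},\qquad\Lambda=HV/U^2,\qquad\delta=(2-\beta)/7,$$
and assume $\epsilon<\delta$. By \eqref{der}, $|hf''|\sim\Lambda$ and $|hf'|\sim\Lambda U$. Since $1<\beta<2$, we have $U^2/X\le X(U/X)^\beta\le V\le(XU)^{1/2}$. Together with $1\le H\le UX^{-6/7}$ and $U\le N\le X$, this gives
\begin{equation}\label{par}
\begin{gathered}
H\le X^{1/7}\le Q^2,\qquad QH\le X^{3/14},\qquad X^{-1}\le\Lambda\le Q^{-4},\\
\Lambda N\le Q^2,\qquad Q\Lambda U\ge X^\delta,\qquad Q^2\Lambda U\le X^{5/14}.
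\end{gathered}
\end{equation}

The Farey dissection partitions $\R$ into intervals, one for each reduced fraction $a/q$ with $1\le q\le Q$. The interval of $a/q$ lies within $1/(qQ)$ of $a/q$. For $j=(h,a,q)$, let $I_j$ be the interval of those $u\in I$ for which $hf'(u)$ lies in the interval of $a/q$. We call $j$ an \emph{arc} if $I_j\neq\emptyset$.

Since $Q\Lambda U\ge X^\delta$, every arc has $|a|\sim q\Lambda U$, and in particular $a\ne0$. So the number of arcs with $q<2P$ is $O(\mathcal J)$, where
$$\mathcal J=HP^2\Lambda U.$$
There are $O(HX^{5/14})$ arcs in all. \emph{An error $O(X^{1/2+\epsilon})$ on each arc is therefore admissible in \eqref{goal}.}

Define $u_j$ by $hf'(u_j)=a/q$. It lies within $O(1/(Q\Lambda))=o(U)$ of $I_j$. Choose $\bar a$ with $a\bar a\equiv1\pmod q$ and $0\le\bar a<q$, and put
$$x_j=\bar a/(4q),\qquad y_j=\sqrt{u_j}/q .$$

\subsection{Poisson summation on an arc}
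Let $\Sigma_j$ be the part of the inner sum in \eqref{goal} with $n\in I_j$. Fix a smooth probability density $\varphi$ supported in $[-1,1]$, and set
\begin{gather*}
w(u)=\int1_{I_j+tQ^2}(u)\varphi(t)\,dt,\\
F(u)=w(u)(u/N)^{1/4}e(hf(u)-au/q).
\end{gather*}
Replacing $1_{I_j}$ by $w$ costs $O(Q^2X^\epsilon)$, which is admissible. Poisson summation in the residue classes modulo $q$ gives
\begin{multline}\label{Vor}
\sum_{z\in\Z^2}e(a|z|^2/q)F(|z|^2)\\
=\frac\pi{q^2}\sum_{\xi\in\Z^2}G(\xi_1)G(\xi_2)\int F(u)J_0(2\pi|\xi|\sqrt u/q)\,du,
\end{multline}
where $G(n)=\sum_{x\bmod q}e((ax^2+nx)/q)$. We have $|G(n)|\le\sqrt{2q}$. The substitution $x\mapsto x-\bar a$ shows that $G(n+2)=G(n)e(-\bar a(n+1)/q)$, so $G(n)e(\bar an^2/(4q))$ depends only on the parity of $n$. Hence
$$G(\xi_1)G(\xi_2)=q\,\varepsilon_{j,\nu}\,e(-x_j|\xi|^2),\qquad|\varepsilon_{j,\nu}|\le2,$$
where $\nu$ is the class of $\xi$ modulo $2$. Let $r^\nu(k)$ be the number of $\xi$ in this class with $|\xi|^2=k$.

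As $\Lambda\le Q^{-4}$, we have $hf'-a/q\lesssim1/(qQ)$ on the support of $w$, and $F^{(i)}\lesssim(qQ)^{-i}$. Thus the derivatives of order $i$ of $F(|z|^2)$ are $O((\sqrt N/(qQ))^i)$. It follows that the terms of \eqref{Vor} with $|\xi|^2>K_1:=X^\epsilon N/Q^2$ contribute $O(1)$. The term $\xi=0$ is $O(\Lambda^{-1/2})=O(X^{1/2})$, by the second derivative test.

In the other terms we insert \eqref{Bessel}. Its remainder contributes
$$\lesssim\frac Uq\sum_{1\le k\le K_1}r(k)\Big(\frac{q^2}{kN}\Big)^{3/4}\lesssim q^{1/2}(NK_1)^{1/4}\lesssim X^{1/2+\epsilon}.$$
Up to an admissible error, $\Sigma_j$ is therefore an average over $t$ of a linear combination, with bounded coefficients, of the eight sums
\begin{equation}\label{dual}
q^{-1/2}N^{-1/4}\sum_{1\le k\le K_1}\frac{r^\nu(k)}{k^{1/4}}e(-x_jk)\int_{I_j+tQ^2}e(\phi_k(u))\,du,
\end{equation}
where $\phi_k(u)=hf(u)-au/q\pm\sqrt{ku}/q$. From now on $t$, $\nu$ and the sign are fixed.

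By \eqref{par}, $\sqrt{K_1}/N^{3/2}=o(\Lambda)$. So $-\phi_k''\sim\Lambda$ and $\phi_k^{(i)}\lesssim\Lambda U^{2-i}$ for $i=3,4$. We apply stationary phase \cite[Lemmas 3.1, 3.2 and 3.4]{GK} to the integral in \eqref{dual}. Its main term is
$$e\big(\phi_k(u_j(k))-\tfrac18\big)\,|\phi_k''(u_j(k))|^{-1/2}$$
if $\phi_k'$ has a zero $u_j(k)$ in the interval of integration, and is $0$ otherwise. The error is
$$\lesssim\frac1{\Lambda U}+\sum_v\min\{\Lambda^{-1/2},|\phi_k'(v)|^{-1}\},$$
where $v$ runs over the two endpoints.

The first of these errors contributes $O(N^{-1/4}K_1^{3/4}/(\Lambda U))=O(X^{1/2+\epsilon})$ to \eqref{dual}. For the second, note that $|\phi_k'(v)|=|\sqrt k-s|/(2q\sqrt v)$ with a real $s$ independent of $k$, and that
$$|\sqrt k-s|^{-1}\lesssim k^{-1/2}+k^{1/2}|k-s^2|^{-1}.$$
Use the bound $\Lambda^{-1/2}$ only when $|k-s^2|<1$. The contribution to \eqref{dual} is then
$$\lesssim X^\epsilon\big(\Lambda^{-1/2}+q^{1/2}(NK_1)^{1/4}\big)\lesssim X^{1/2+\epsilon}.$$
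So only the main terms remain.

\subsection{The dual sums}
The equation $\phi_k'(u)=0$ reads $\sqrt k=\mp2q\sqrt u\,(hf'(u)-a/q)$. Hence the real $k>0$ for which $u_j(k)$ exists form an interval, on which $k\lesssim N/Q^2$. At the cost of a factor $O(\log^2X)$ we restrict to
$$P\le q<2P,\qquad K\le k<2K,\qquad\text{where }P\le Q,\quad K\lesssim N/Q^2 .$$
Let $\mathcal K_j$ be the resulting interval of values of $k$. On it, the equation and its derivative in $k$ give
\begin{equation}\label{uk}
u_j(k)-u_j\lesssim\frac{\sqrt K}{P\Lambda\sqrt N},\qquad u_j'(k)\lesssim\frac1{P\Lambda\sqrt{KN}}\lesssim\frac UK .
\end{equation}
Put $\Phi_j(k)=\phi_k(u_j(k))-x_jk$. Then $\Phi_j'(k)=-x_j\pm\sqrt{u_j(k)}/(2q\sqrt k)$. With $D=1/(P^2\Lambda N)$, \eqref{uk} implies
\begin{equation}\label{Phi}
\Phi_j'(k)=-x_j\pm\frac{y_j}{2\sqrt k}+O(D),\qquad\Phi_j''(k)=\mp\frac{y_j}{4k^{3/2}}+O\Big(\frac DK\Big).
\end{equation}
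The quantity to be estimated is
$$\mathcal T=(P\Lambda)^{-1/2}(NK)^{-1/4}\sum_j\Big|\sum_{k\in\mathcal K_j}r^\nu(k)b_j(k)e(\Phi_j(k))\Big|,$$
where $b_j(k)=(K/k)^{1/4}|\Lambda/\phi_k''(u_j(k))|^{1/2}$. We have $b_j\lesssim1$, and $b_j'\lesssim1/K$ by \eqref{uk}.

Let $C_{jj'}$ be the largest value of $|\sum e(\Phi_j(k)-\Phi_{j'}(k))|$, the sum running over a subinterval of $\mathcal K_j\cap\mathcal K_{j'}$. Replace the absolute values in $\mathcal T$ by unimodular coefficients, apply Cauchy's inequality in $k$, and remove the weights $b_jb_{j'}$ by partial summation. This gives
$$\mathcal T^2\lesssim\frac{X^\epsilon}{PQ\Lambda}\sum_{j,j'}C_{jj'}.$$
So \eqref{goal} will follow from
\begin{equation}\label{goal2}
\frac1{PQ\Lambda H^2}\sum_{j,j'}C_{jj'}\lesssim X^{12/7+\epsilon}.
\end{equation}

Write $x=|x_j-x_{j'}|\le\frac14$, $\sigma=|y_j-y_{j'}|/\sqrt K$ and $\Psi=\Phi_j-\Phi_{j'}$. Let $C_0$ be a large constant. There are three cases.
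\begin{enumerate}
\item Suppose $x\ge C_0(\sigma+D)$. By \eqref{Phi}, $x/2\le|\Psi'|\le3x/2$, and $\Psi'$ has total variation $O(x)$. Summation by parts, using
$$e(\Psi(k))=\frac{e(\Psi(k+1))-e(\Psi(k))}{e(\Psi(k+1)-\Psi(k))-1},$$
gives $C_{jj'}\lesssim\min\{K,1/x\}\le(K/x)^{1/2}$.
\item Suppose $x<C_0(\sigma+D)$ and $\sigma\ge C_0D$. Then $|\Psi''|\sim\sigma/K$, and van der Corput's estimate \cite[Theorem 2.2]{GK} gives $C_{jj'}\lesssim(K\sigma)^{1/2}+(K/\sigma)^{1/2}$. Here $K\sigma\lesssim N/(PQ)$ and $\sigma\gtrsim x+D$.
\item Otherwise $x\lesssim D$ and $\sigma\lesssim D$. We call such a pair \emph{close}.
\end{enumerate}
In every case,
\begin{equation}\label{C}
C_{jj'}\lesssim\Big(\frac N{PQ}\Big)^{1/2}+\Big(\frac K{|x_j-x_{j'}|+D}\Big)^{1/2}+K\,1_{\{j,j'\text{ close}\}}.
\end{equation}

\subsection{Counting close pairs}
\begin{lem}\label{close}
Put $\mu=1+1/(\Lambda U)$. The number of close pairs is $O(X^\epsilon\mu^2\mathcal JQ/P)$.
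\end{lem}

\begin{proof}
Tile the plane by rectangles of width $D$ and height $D\sqrt K$. Up to a constant factor, the number of close pairs is at most the number of pairs of points $(x_j,y_j)$ lying in a common rectangle. Distinct values of $x_j$ differ by $\gtrsim P^{-2}$, so each rectangle contains $O(1+P^2D)=O(\mu)$ of them. By Cauchy's inequality, we lose only a factor $O(\mu)$ by requiring also that $x_j=x_{j'}$.

Let $j=(h,a,q)$, $j'=(h',a',q')$ be such a pair. Then $q'=q$ and $a'=a+qm$ with an integer $m\lesssim\Lambda U$. Also $u_j-u_{j'}\lesssim PD\sqrt{KN}\lesssim1/(PQ\Lambda)$, so that
$$\frac a{qh}-\frac{a'}{qh'}=f'(u_j)-f'(u_{j'})\lesssim\frac1{PQH}.$$
Thus the integer
$$v=ah'-a'h=a(h'-h)-qmh$$
is $O(H/Q)$. If $h=h'$, this forces $m=0$ because $Q$ is large, and we get $O(\mathcal J)$ pairs.

If $h\ne h'$, then $a(h'-h)=v+qmh$ is a nonzero integer. By the divisor bound, $(q,m,h,v)$ determines $(a,h')$ up to $O(X^\epsilon)$ choices. Since $H\le Q^2$, the number of quadruples $(q,m,h,v)$ is
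$$\lesssim P(1+\Lambda U)H(1+H/Q)\lesssim\mu\mathcal JQ/P.\qedhere$$
\end{proof}

\subsection{Completion of the estimate}
We insert the three terms of \eqref{C} in the left side of \eqref{goal2}, and use \eqref{par}. The first contributes
$$\lesssim\frac{\mathcal J^2N^{1/2}}{(PQ)^{3/2}\Lambda H^2}\le QHVN^{1/2}\le QHX^{3/2}\le X^{12/7}.$$

The numbers $x_{j'}$ take $O(P^2)$ values, spaced $\gtrsim P^{-2}$ apart. Each value is taken by $O(H(1+\Lambda U))=O(H^2X/U)$ arcs. So the second term contributes
$$\lesssim\frac{\mathcal J}{PQ\Lambda H^2}\cdot\frac{H^2X}UK^{1/2}\big(D^{-1/2}+P^2\big)\lesssim HX^{3/2}\big(\sqrt{\Lambda N}+Q\big)\lesssim X^{12/7}.$$

By Lemma \ref{close}, the third term contributes
$$\lesssim X^\epsilon\mu^2KU/H\lesssim\mu^2UN\,X^{-2/7+\epsilon}.$$
For an equatorial block, $V\ge U$ and so $\mu\le2$. For a polar block, $N=U$ and $\mu\le1+X/U$. In both cases $\mu^2UN\lesssim X^2$. This proves \eqref{goal2}, and with it Proposition \ref{sixseven}.

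\section{The sawtooth sum in higher dimensions}\label{higher}

\subsection{Planar arcs}
Fix $\kappa\in(131/208,2/3)$. We use Huxley's estimate for rounding error sums \cite[Proposition 3]{Hu} only in the following special case, where both scales are equal.

\begin{thm}[Huxley]\label{Hux}
Let $F\in C^3[1,2]$ be real. Suppose that $|F'|$, $|F''|$, $|F'''|$ and $|F'F'''-3(F'')^2|$ all take values in $[1/C,C]$. Then for $M\ge2$ and every interval $I\subset[M,2M]$,
$$\sum_{m\in I}\psi(MF(m/M))\lesssim M^\kappa,$$
with a constant depending only on $C$ and $\kappa$.
\end{thm}

We need a version for arcs of any proportions, with no lower bound on the third derivative. Put $\mathcal R(g,I)=\sum_{m\in I}\psi(g(m))-\int_I\psi(g(x))\,dx$.

\begin{lem}\label{arc}
Let $L,W>0$. Let $g$ be a decreasing $C^4$ function on an interval of length $L$, with $|g^{(i)}|\sim W/L^i$ for $i=1,2$ and $g^{(i)}\lesssim W/L^i$ for $i=3,4$. Then for every subinterval $I$,
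$$\mathcal R(g,I)\lesssim1+L^{2\kappa-1}W^{1-\kappa}+L^{1-\kappa}W^{2\kappa-1}.$$
\end{lem}

\begin{proof}
We begin with the classical interchange of the axes. We may take $I=(a,b]$. Let $\tilde g$ be the inverse of $g$, and $\tilde I=(g(b),g(a)]$. Count the integer points of the region $x\in I$, $g(b)<y\le g(x)$ by columns. By the Euler--Maclaurin formula, their number minus the area is
$$\psi(a)|\tilde I|+\psi(g(b))|I|-\sum_{m\in I}\psi(g(m))-\int_{\tilde I}\psi(\tilde g(y))\,dy+O(1).$$
Counting by rows gives the same expression, with $(g,I)$ and $(\tilde g,\tilde I)$ interchanged in the sum and the integral. Hence, for any $C^1$ function with $g'<0$,
\begin{equation}\label{swap}
\mathcal R(g,I)=\mathcal R(\tilde g,\tilde I)+O(1).
\end{equation}

The function $\tilde g$ satisfies the hypotheses of the lemma with $L$ and $W$ interchanged, up to constants. So we may assume $W\gtrsim L$. Then $\int_I\psi(g)\lesssim1$, because $g'$ is monotone and $|g'|\gtrsim1$.

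Put $M=L^2/W\lesssim L$. If $M$ is below a large constant, the trivial bound $O(L+1)$ suffices. Otherwise cut the domain of $g$ into intervals $I'$ of length about $\delta_0M$, with $\delta_0$ a small constant. On each $I'$,
$$|g''|\sim M^{-1},\qquad g'''\lesssim M^{-2},\qquad g^{(4)}\lesssim M^{-3}.$$
We claim that the sum of $\psi(g(m))$ over any subinterval of $I'$ is $O(M^\kappa)$. Adding an integer multiple of $x$ to $g(x)$ does not change this sum.

Suppose first that $|g'''|\ge\delta_0M^{-2}$ throughout $I'$. After discarding $O(1)$ terms and translating by an integer, we may take $I'=[M',2M']$ with $M'\sim M$. Put $F(x)=g(M'x)/M'$, having added an integer multiple of $x$ to $g$ so that $|F'|\sim1$ and $|F'F'''|\ge4(F'')^2$. Theorem \ref{Hux} proves the claim.

Otherwise $g'''\lesssim\delta_0M^{-2}$ throughout $I'$. We arrange that $-3\le g'\le-1$ there. The inverse function then has
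$$|\tilde g''|=|g''|/|g'|^3\sim M^{-1},\qquad|\tilde g'''|=|3(g'')^2-g'g'''|/|g'|^5\sim M^{-2}.$$
The previous argument applies to $\tilde g$. Both integrals in \eqref{swap} are now $O(1)$, so the claim follows again.

The total is $O((L/M)M^\kappa)=O(L^{2\kappa-1}W^{1-\kappa})$.
\end{proof}

\subsection{Summation over progressions}
\begin{prop}\label{saw}
For $d\ge2$ we have $-2S=Z(X)+O(X^{d-77/208+\epsilon})$, where
$$Z(X)=\begin{cases}
\big(2\gamma_d\rho A|\zeta(-\beta)|+o(1)\big)X^{d-\beta}&\text{for }\alpha<2,\\
o(X^{d-\rho})&\text{for }\alpha>2.
\end{cases}$$
\end{prop}

\begin{proof}
Let $F=\psi(f)1_{[0,X]}$ and $Z(X)=-2\gamma_d\int u^{d-1}F(u)\,du$. Then $-2S=Z(X)-2\D(F)$.

Let $q\le X$. On each block with $U\ge1$, apply Lemma \ref{arc} to $g(m)=f(4qm+ql)$, with $L=U/(4q)$ and $W=V$. Since $U,V\le X$ and $0<2\kappa-1<1-\kappa$, the bound is $O(X^\kappa q^{1-2\kappa})$. The rest of $[0,X]$ consists of two intervals of bounded length. By partial summation,
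$$\D_{q,l}(u^{d-1}F)\lesssim X^{d-1+\kappa}q^{1-2\kappa}\log X .$$
The series $\sum q^{2-d-2\kappa}$ converges, even for $d=2$. So \eqref{AP} gives $\D(F)\lesssim X^{d-1+\kappa}\log X$, which is the stated error.

The substitution $f(u)=cXs$ gives
$$Z(X)=-2\gamma_dX^d\int_0^1\psi(cXs)\,s^{\beta-1}(1-s^\beta)^{d\rho-1}\,ds .$$
If $|\phi(s)|+s|\phi'(s)|\lesssim s^{\lambda-1}$ with $\lambda>0$, then
$$\int_0^{1/2}\psi(cXs)\phi(s)\,ds\lesssim X^{-\min\{\lambda,1\}}\log X .$$
To see this, estimate trivially on $(0,1/X)$ and integrate by parts on the rest. The same holds for a singularity at $s=1$.

For $\beta>1$ we conclude that $Z(X)\lesssim X^{d-\min\{d\rho,1\}}\log X=o(X^{d-\rho})$. For $\beta<1$, dropping the factor $(1-s^\beta)^{d\rho-1}$ changes the integral by $O(X^{-\min\{2\beta,1\}}\log X)$. The claim then follows from $c^{-\beta}=A$ and
$$\int_0^\infty\psi(s)s^{\beta-1}\,ds=\zeta(-\beta)/\beta<0.\qedhere$$
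\end{proof}

Only the inequalities $1/2<\kappa<2/3$ were used. Any improvement of the exponent in Theorem \ref{Hux} therefore carries over; see \cite{GJWY} for work in that direction.

\section{Proof of the main theorem}

We now prove Theorems \ref{main} and \ref{asymp}, starting from \eqref{basic}.

\subsection{Upper bounds on ${\sf H}_1$}
Let $2<\alpha<4$. By \eqref{Riesz} and Proposition \ref{sixseven},
$$E(R)=2c\beta^\rho X^{1-\rho}\Delta_\rho(X)+O(X^{6/7+\epsilon}).$$
Since $\rho>1/2$, we may insert \eqref{Hardy} and \eqref{Bessel}. This gives Theorem \ref{asymp}(1). The series there converges absolutely, and $\frac52-\frac2\alpha>\frac{12}7$ exactly when $\alpha>\frac{28}{11}$. The first two bounds of Theorem \ref{main}(1) follow.

For $\alpha\ge4$ we use Lemma \ref{low} and the trivial estimate $S\lesssim X$.

\subsection{The lower bound on ${\sf H}_1$}
Let $\alpha>2$, and suppose that $E(R)=o(R^{5/2-\rho})$. Fix a smooth $w\ge0$ supported in $[1,2]$ and not identically zero. By \eqref{Riesz},
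\begin{equation}\label{red}
E(R)=2c\beta^\rho R^{2-2\rho}\Delta_\rho(R^2)-2S+O(R^{3/2}).
\end{equation}
Integrate this against $R^{2\rho-2}w(R/T)e(R)\,dR$. Both $E(R)$ and the $O$-term give $o(T^{3/2+\rho})$.

For fixed $n$, the derivative $\partial_Xf(n)=c(1-(n/X)^\beta)^{\rho-1}$ is monotone in $X>n$ and at least $c$. So $\psi(f(n))$ has a uniformly bounded primitive in $X$, and $S$ has a primitive which is $O(X)$. Integration by parts shows that $S$ gives $O(T^{2\rho})$. Hence
$$\int\Delta_\rho(R^2)w(R/T)e(R)\,dR=o(T^{3/2+\rho}).$$

On the other hand, the function $z\mapsto\int(R^2-|z|^2)_+^\rho w(R/T)e(R)\,dR$ is smooth and compactly supported. By Poisson summation, the last displayed integral equals
$$\frac{\Gamma(1+\rho)}{\pi^\rho}\sum_{k\ge1}\frac{r_2(k)}{k^{(1+\rho)/2}}\int R^{1+\rho}J_{1+\rho}(2\pi R\sqrt k)w(R/T)e(R)\,dR .$$
By \eqref{Bessel}, the term $k=1$ has modulus $\sim T^{3/2+\rho}$. After one integration by parts, each term with $k\ge2$ is $O(r_2(k)k^{-5/4}T^{1/2+\rho})$. This is a contradiction.

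\subsection{The case of ${\sf H}_d$, $d\ge2$}
By Proposition \ref{saw},
$$E(R)=2\D(f)+Z(X)+O(R^{2d-77/104+\epsilon}).$$
If $\alpha<2$, Lemmas \ref{low} and \ref{high} give $\D(f)\lesssim R^{2d-1+\epsilon}$, and part (3) of both theorems follows. If $\alpha>2$, then $Z(X)=o(R^{2d-4/\alpha})$. Part (2) follows from Lemma \ref{low} when $d=2$, and from Lemma \ref{high} when $d\ge3$.

The main terms in Theorem \ref{asymp}(2) and (3) dominate the error when $4/\alpha<77/104$ and $\alpha<77/104$ respectively. This proves the assertions of optimality and completes the proof.

\section{Comparison with the Euclidean circle problem}\label{compare}

The following result shows what an extension of the optimal bound on ${\sf H}_1$ to all large $\alpha$ would require.

\begin{thm}
Let $d=1$ and fix $A>0$. The estimate $E(R)\lesssim R^{5/2-2/\alpha+\epsilon}$ holds for all $\alpha>4$ if and only if $\vartheta=1/2$.
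\end{thm}

\begin{proof}
If $\vartheta=1/2$, this is the last bound of Theorem \ref{main}(1).

Conversely, assume the estimate for some $\alpha>4$. By \eqref{red} and $S\lesssim X$, we have $\Delta_\rho(X)\lesssim X^{1/4+\rho/2+\epsilon}$. The beta integral gives
$$\Gamma(1+\rho)\Gamma(1-\rho)\Delta_1(x)=\int_0^x\Delta_\rho(u)(x-u)^{-\rho}\,du .$$
The function $(v+1)^{-\rho}1_{v>-1}-v^{-\rho}1_{v>0}$ is integrable on $\R$. Therefore
$$\Delta_1(X+1)-\Delta_1(X)\lesssim X^{1/4+\rho/2+\epsilon}.$$
The left side equals $\int_X^{X+1}\Delta_0=\Delta_0(X)+O(X^\epsilon)$. Hence $\vartheta\le\frac12+\frac2\alpha$, and we let $\alpha\to\infty$.
\end{proof}

\begin{thebibliography}{GJWY}

\bibitem[CGZZ]{CGZZ} X. Cen, X. Gao, C. Zhang and J. Zhang, \textit{A new bound for the Gauss circle problem}, arXiv:2610.21730.

\bibitem[GNT]{GNT} R. Garg, A. Nevo and K. Taylor, \textit{The lattice point counting problem on the Heisenberg groups}, Ann. Inst. Fourier \textbf{65} (2015), 2199--2233.

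\bibitem[Ga1]{Ga1} Y. A. Gath, \textit{On the best possible exponent for the error term in the lattice point counting problem on the first Heisenberg group}, arXiv:1710.02995.

\bibitem[Ga2]{Ga2} Y. A. Gath, \textit{On an analogue of the Gauss circle problem for the Heisenberg groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{23} (2022), 645--717.

\bibitem[GK]{GK} S. W. Graham and G. Kolesnik, \textit{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.

\bibitem[GJWY]{GJWY} J. Guo, T. Jiang, Z. Wang and X. Yang, \textit{Bessel functions and Weyl's law for balls and spherical shells}, arXiv:2412.14059.

\bibitem[HB]{HB} D. R. Heath-Brown, \textit{The twelfth power moment of the Riemann zeta-function}, Quart. J. Math. \textbf{29} (1978), 443--462.

\bibitem[Hu]{Hu} M. N. Huxley, \textit{Exponential sums and lattice points III}, Proc. London Math. Soc. \textbf{87} (2003), 591--609.

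\bibitem[Iw]{Iw} H. Iwaniec, \textit{Topics in classical automorphic forms}, Amer. Math. Soc., 1997.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \textit{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[Ju]{Ju} M. Jutila, \textit{Lectures on a method in the theory of exponential sums}, Tata Institute Lectures \textbf{80}, Springer, 1987.

\bibitem[Kr]{Kr} E. Kr\"atzel, \textit{Lattice points}, Kluwer, 1988.

\bibitem[KN]{KN} E. Kr\"atzel and W. G. Nowak, \textit{The lattice discrepancy of bodies bounded by a rotating Lam\'e's curve}, Monatsh. Math. \textbf{154} (2008), 145--156.

\bibitem[LY]{LY} X. Li and X. Yang, \textit{An improvement on Gauss's circle problem and Dirichlet's divisor problem}, arXiv:2308.14859.

\bibitem[Ma]{Ma} S.-C. Mao, \textit{Lattice point counting problems on step-two nilpotent Lie groups}, arXiv:2605.26033.

\bibitem[MY]{MY} S.-C. Mao and S. Yang, \textit{Lattice point counting in Cygan--Kor\'anyi balls on Heisenberg groups}, arXiv:2607.10971.

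\bibitem[Ra]{Ra} B. Randol, \textit{A lattice point problem}, Trans. Amer. Math. Soc. \textbf{121} (1966), 257--268.

\end{thebibliography}
\end{document}
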